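# An upper limit on CP violating asymmetries in charged D meson decays

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that, in the standard model, the direct CP asymmetries $a_f$ and the branching ratios $B_f$ of all Cabibbo suppressed decays of a charged $D$ meson obey $\sum_f B_f a_f^2\le\kappa B\sin^2\beta_c$. Here $B=\sum_fB_f$, $\beta_c=6.5\cdot10^{-4}$ is a CKM angle, and $\kappa$ is a ratio of two fully inclusive widths. The inequality holds for arbitrary final state interactions, for any number of channels and for any binning of multibody phase space. We also give its optimal form. The heavy quark expansion yields $\kappa\simeq1.1$ for $D^+$ and $\kappa\simeq1.3$ for $D_s^+$. With this estimate, which assumes quark–hadron duality, the r.m.s. asymmetry is at most about $7\cdot10^{-4}$. Some published predictions, old and recent, exceed the bound.

## 1. Introduction

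A direct CP asymmetry measures an interference. In a Cabibbo suppressed charm decay the interfering terms can be taken proportional to $\lambda_d$ and $\lambda_s$, where $\lambda_q=V_{cq}^*V_{uq}$. The amplitudes for a decay and for its CP conjugate are

$$A_f=\lambda_d\,d_f+\lambda_s\,s_f,\qquad \bar A_f=\lambda_d^*\,d_f+\lambda_s^*\,s_f, \tag{1}$$

so that

$$a_f\equiv\frac{|A_f|^2-|\bar A_f|^2}{|A_f|^2+|\bar A_f|^2}=-\frac{4\,{\rm Im}(\lambda_d\lambda_s^*)\,{\rm Im}(d_fs_f^*)}{|A_f|^2+|\bar A_f|^2}. \tag{2}$$

The weak factor is well measured. Its modulus is the Jarlskog invariant $J=|\lambda_d\lambda_s|\sin\beta_c$, where $\beta_c$ is the small angle between $\lambda_s$ and $-\lambda_d$. The hadronic factor depends on rescattering among many open channels, and it is not known.

Buccella, Lusignoli, Mangano, Miele, Pugliese and Santorelli [1] estimated it for two-body $D^+$ and $D_s^+$ decays, using factorization and resonance dominance. They found asymmetries up to $3\cdot10^{-3}$ for $D^+$ and $8\cdot10^{-3}$ for $D_s^+$. Later work uses topological amplitudes [2], refined rescattering models [3] or factorization-assisted fits [4]. The predictions remain model dependent, and the most recent ones for charged mesons range from $10^{-5}$ to $10^{-2}$ [4].

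Upper limits have been studied for $D^0\to\pi\pi,K\bar K$, where CP violation has been observed [5]. They rest on light-cone sum rules [6,7] or on unitarity with a few channels [8,9]. The result closest to ours is that of Pich, Solomonidi and Vale Silva [9], who bound the isoscalar asymmetries by the determinant of an Omnès matrix, assuming that only two channels communicate. Atwood and Soni [10] argued from a quark-level estimate that semi-inclusive asymmetries should be about $6\cdot10^{-4}$, while exclusive ones could be enhanced. To our knowledge, no limit on such enhancements is available that covers all channels and needs no model of rescattering.

In this paper we prove such a limit:

$$\sum_f B_f\,a_f^2\;\le\;B'\sin^2\beta_c . \tag{3}$$

The sum runs over any disjoint classes of Cabibbo suppressed final states, which may be channels or bins of phase space. $B'$ is the inclusive Cabibbo suppressed width, computed with the sign of $\lambda_s$ reversed, times the physical lifetime. Thus a single inclusive number limits all the exclusive asymmetries together. In the parton model without penguin terms, $B'$ equals the physical inclusive branching ratio $B$.

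Eq. (3) is exact at lowest order in $G_F$. Our value of $\kappa=B'/B$ is instead an estimate in the heavy quark expansion, and the numerical limits depend on it. We find that an expected $3\sigma$ signal needs at least about $2\cdot10^8$ $D^\pm$ mesons, even if every decay is reconstructed and all channels are optimally combined. This is the sample that ref. [1] found sufficient for a single channel.

## 2. Cabibbo suppressed inclusive widths in the heavy quark expansion

Using $\lambda_d+\lambda_s+\lambda_b=0$, we write the effective Hamiltonian as

$$H=\frac{G_F}{\sqrt2}\,(\lambda_dO_d+\lambda_sO_s)+{\rm h.c.},\qquad O_q=C_1Q_1^q+C_2Q_2^q+\sum_{i\ge3}C_iQ_i, \tag{4}$$

with real coefficients $C_i$ and

$$\begin{aligned}
Q_2^q&=(\bar uq)_{V-A}(\bar qc)_{V-A},\\
Q_{3,5}&=(\bar uc)_{V-A}\sum_{q=u,d,s}(\bar qq)_{V\mp A}.
\end{aligned} \tag{5}$$

The operators $Q_1^q,Q_4,Q_6$ are $Q_2^q,Q_3,Q_5$ with crossed colour indices. In the exact statements the sum in (4) also includes the dipole and electroweak penguin operators.

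Let $|d\rangle$ and $|s\rangle$ be the vectors with components $d_f$ and $s_f$, that is $(G_F/\sqrt2)\langle f,{\rm out}|O_{d,s}|D\rangle$. We include phase space in the scalar product, so that squared norms are widths. The inclusive information is contained in the $2\times2$ matrix

$$W_{qq'}=\langle q|q'\rangle=\frac{G_F^2}{4M_D}\,\langle D|O_q^\dagger\,(2\pi)^4\delta^4(\hat P-p_D)\,O_{q'}|D\rangle . \tag{6}$$

Time reversal is antiunitary. It leaves invariant the operators $O_q(0)$, the delta function and, up to a phase, the $D$ state at rest. Therefore $W$ is **real and symmetric**.

It follows that the vectors $|A\rangle$ and $|\bar A\rangle$ of eq. (1) have the same squared norm $\Gamma$. Let $\Gamma'$ be the squared norm of $\lambda_d|d\rangle-\lambda_s|s\rangle$. Then

$$\begin{aligned}
\Gamma&=|\lambda_d|^2W_{dd}+|\lambda_s|^2W_{ss}-2|\lambda_d\lambda_s|\cos\beta_c\,W_{ds},\\
\Gamma'&=|\lambda_d|^2W_{dd}+|\lambda_s|^2W_{ss}+2|\lambda_d\lambda_s|\cos\beta_c\,W_{ds}.
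\end{aligned} \tag{7}$$

With $\tau$ the lifetime, we define $B=\tau\Gamma$, $B'=\tau\Gamma'$ and

$$\kappa=\frac{\Gamma'}{\Gamma}=1+\frac{4|\lambda_d\lambda_s|\cos\beta_c\,W_{ds}}{\Gamma}. \tag{8}$$

We use $|\lambda_d\lambda_s|=0.0480$ and $J=3.12\cdot10^{-5}$ [11], so that $\beta_c=6.5\cdot10^{-4}$. The rest of this section estimates $\Gamma$ and $W_{ds}$. The proofs of Section 3 do not depend on it.

The heavy quark expansion reproduces the total $D^+$ width poorly [12], so we take $\Gamma$ from data. If $\lambda_b$ is neglected, the allowed, suppressed and doubly suppressed Hamiltonians are the components of a U-spin vector. Their coefficients have moduli $\cos^2\theta_C$, $\sqrt2\sin\theta_C\cos\theta_C$ and $\sin^2\theta_C$.

After summing over the doublet $(D^+,D_s^+)$ and over all final states, the three widths differ only by the squares of these coefficients (see also [13]). The exchange $d\leftrightarrow s$ divides the suppressed width equally between the two mesons. In the U-spin limit, therefore,

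$$\Gamma=\sin^2\theta_C\cos^2\theta_C\,\big[\Gamma_{\rm had}(D^+)+\Gamma_{\rm had}(D_s^+)\big]. \tag{9}$$

The lifetimes are $1.033$ and $0.501$ ps. Subtracting the leptonic and semileptonic modes leaves hadronic fractions of $0.68$ and $0.81$ [11]. The bracket in (9) is $2.28\ {\rm ps}^{-1}$, and

$$B(D^+)=0.113,\qquad B(D_s^+)=0.055 . \tag{10}$$

Only the overlap $W_{ds}$ remains to be calculated. The current–current operators produce the orthogonal states $ud\bar d$ and $us\bar s$, so every term in $W_{ds}$ needs a penguin operator or a penguin loop. We define

$$\Gamma_0=\frac{G_F^2m_c^5}{64\pi^3},\qquad \xi=\frac{16\pi^2f_D^2M_D}{m_c^3},\qquad x=C_1C_3+C_2C_4,\qquad y=C_1C_4+C_2C_3 . \tag{11}$$

We keep the quark decay and the two spectator effects enhanced by $16\pi^2$, the latter in vacuum saturation.

*Quark decay.* We use the massless NDR results of ref. [14], eqs. (20) and (34):

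- Two $(V-A)\times(V-A)$ operators interfere with weight $\Gamma_0$ if their colour structures agree, and $\Gamma_0/3$ otherwise.
- $Q_{5,6}$ do not interfere with $Q_{1,2}$.
- The penguin loop of $Q_2$ interferes with $Q_2$ with weight $\Gamma_0\,g\,\alpha_s/4\pi$, where ${\rm Re}\,g=\frac{16}{27}\ln(m_c/\mu)-\frac23$. The corresponding terms with $Q_1$ vanish.

The final states $ud\bar d$ and $us\bar s$ give complex conjugate contributions. Their sum is

$$W_{ds}^{\rm dec}=2\Gamma_0\left[x+\frac y3+\frac{\alpha_s}{4\pi}C_2^2\left(\frac{16}{27}\ln\frac{m_c}{\mu}-\frac23\right)\right]. \tag{12}$$

*Pauli interference.* For the current–current operators this term is $\frac13\xi\Gamma_0(C_1^2+C_2^2+6C_1C_2)$ [15]. The parts of $Q_{3,4}$ that contain the spectator flavour $q$ are Fierz equivalent to $Q_{1,2}^q$. We therefore evaluate the associated bilinear form on $(C_1,C_2)$ and $(C_3,C_4)$:

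$$W_{ds}^{\rm PI}=\tfrac13\,\xi\,\Gamma_0\,(x+3y). \tag{13}$$

*Annihilation.* This mechanism is important in ref. [1]. The relevant part of $Q_6$ is $-2\,\bar u(1+\gamma_5)q\;\bar q(1-\gamma_5)c$. With running masses $\bar m$, the matrix elements are

$$\langle0|\bar q\gamma^\mu\gamma_5c|D\rangle=if_Dp^\mu,\qquad \langle0|\bar q\gamma_5c|D\rangle=-\frac{if_DM_D^2}{\bar m_c+\bar m_q}.$$

The amplitude for $D\to u\bar q$ is then $(G_F/\sqrt2)\,if_D\,\hat m\;\bar u(1+\gamma_5)v$. Both $O_d$ and $O_s$ contribute to $\hat m$ the amount

$$m_6=-2\left(C_6+\frac{C_5}{3}\right)\frac{M_D^2}{\bar m_c+\bar m_q}. \tag{14}$$

The operator with the spectator flavour contributes in addition $(C_2+C_1/3)\,\bar m_q$. The width is $3G_F^2f_D^2M_D\hat m^2/8\pi$, so that

$$W_{ds}^{\rm ann}=\frac32\,\xi\,\Gamma_0\,\frac{m_6\,[\,m_6+(C_2+C_1/3)\,\bar m_q\,]}{m_c^2}. \tag{15}$$

The term $m_6^2$ is kept because of its large numerical factor. We omit the other terms quadratic in the penguin coefficients, the dipole and electroweak operators, and the remaining corrections in $\alpha_s$ and $1/m_c$.

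The results are collected in Table 1. At $\mu=1.5$ GeV, with the range for $\mu$ between 1 and 2 GeV in parentheses,

$$\kappa(D^+)=1.06\;\;(0.98\text{ to }1.31),\qquad \kappa(D_s^+)=1.31\;\;(1.13\text{ to }1.85). \tag{16}$$

We can also split $B'=B'_++B'_-$ according to the parity of the final state. The difference $B'_+-B'_-$ is an interference between the operators $O_q$ and their mirror images. The former create a net left-handed $u$ quark and the latter a right-handed one. For $m_u=0$, the expansion of the difference therefore contains only operators with $u$ fields. These start at dimension six and have no valence matrix element in $D^+$ or $D_s^+$. At our accuracy the two parities share $B'$ equally:

$$B'_\pm(D^+)=0.060,\qquad B'_\pm(D_s^+)=0.036 . \tag{17}$$

## 3. Arbitrary strong phases and CP violating asymmetries

Divide the final states into classes $f$, with orthogonal projectors $\Pi_f$ that sum to one. For the antiparticle, use the CP conjugate classes. The CP-averaged widths $\Gamma_f=B_f/\tau$ and the asymmetries are defined by

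$$\|\Pi_fA\|^2=\Gamma_f(1+a_f),\qquad \|\Pi_f\bar A\|^2=\Gamma_f(1-a_f).$$

Since $A$ and $\bar A$ have equal norms, we recover the familiar CPT relation [16]

$$\sum_f\Gamma_fa_f=0 . \tag{18}$$

Now consider the overlap $F=|\langle\bar A|A\rangle|$. The linear map from $(d,s)$ to $(A,\bar A)$ has determinant $\lambda_d\lambda_s^*-\lambda_d^*\lambda_s$, of modulus $2J$. Comparing the Gram determinants of the two pairs gives

$$\Gamma^2-F^2=4J^2\det W . \tag{19}$$

On the other hand, the Schwarz inequality in each class gives

$$F\le\sum_f|\langle\Pi_f\bar A|\Pi_fA\rangle|\le\sum_f\Gamma_f\sqrt{1-a_f^2}. \tag{20}$$

This step is the standard limit on the distinguishability of two quantum states [17]. A second use of the Schwarz inequality gives $F^2\le\Gamma\sum_f\Gamma_f(1-a_f^2)$, and hence $\sum_f\Gamma_fa_f^2\le(\Gamma^2-F^2)/\Gamma$.

Finally, from (7),

$$\Gamma\Gamma'=\big(|\lambda_d|^2W_{dd}+|\lambda_s|^2W_{ss}\big)^2-4|\lambda_d\lambda_s|^2\cos^2\beta_c\,W_{ds}^2\;\ge\;4|\lambda_d\lambda_s|^2\det W .$$

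Combining these relations we obtain

$$\boxed{\;\sum_f\Gamma_f\,a_f^2\;\le\;\frac{4J^2\det W}{\Gamma}\;\le\;\Gamma'\sin^2\beta_c\;} \tag{21}$$

which proves (3). Every term on the left is nonnegative, so unobserved classes may be dropped.

The proof used only the reality of $W$. This property survives if we insert in (6) the projector on a sector $\alpha$ of given parity or, when isospin is conserved, of given isospin or G parity. Eqs. (18) and (21) therefore hold in each sector separately. For example, $|s\rangle$ has no $I=2$ component. In that sector $\det W=0$, and we recover $a(D^+\to\pi^+\pi^0)=0$.

For a single channel, divide its sector into $f$ and the remainder. By (18), the remainder has asymmetry $-B_fa_f/(B_\alpha-B_f)$. Inserting this in (21) and using $B_\alpha\le B$, we find

$$|a_f|\le\sin\beta_c\,\sqrt{B'_\alpha\left(\frac1{B_f}-\frac1{B}\right)} . \tag{22}$$

At zero angular momentum, two pseudoscalars have positive parity. A pseudoscalar and a vector, or three pseudoscalars, have negative parity. For any binning of a three-pseudoscalar Dalitz plot with branching ratio $B_{3P}$, the rate-weighted r.m.s. local asymmetry thus obeys

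$$a_{\rm rms}\le\sin\beta_c\,\sqrt{B'_-/B_{3P}} . \tag{23}$$

*The two-channel case.* In ref. [9], with penguin operators omitted, one has $d_f\propto\sqrt{\sigma_f}\,\Omega_{f1}$ and $s_f\propto\sqrt{\sigma_f}\,\Omega_{f2}$ with real constants. Here $\Omega$ is the Omnès matrix and $\sigma_f$ is the phase-space factor of $f=\pi\pi,K\bar K$. Eq. (21) implies $\sum_f\Gamma_f|a_f|\le2J\sqrt{\det W}$. With $\omega_f={\rm Im}(\Omega_{f1}^*\Omega_{f2})$, this and (18) give

$$\sigma_\pi|\omega_\pi|=\sigma_K|\omega_K|\le\tfrac12\sqrt{\sigma_\pi\sigma_K}\;|\det\Omega| . \tag{24}$$

For their value $|\det\Omega|=0.34$ we find $|\omega_\pi|\le0.16$ and $|\omega_K|\le0.18$. These are the limits in eq. (38) of ref. [9], obtained there from an approximate equality of the two isoscalar amplitudes. Eq. (21) removes that approximation and the restriction to two channels.

*The bound is optimal.* We now show that (18) and (20) are also sufficient. Take $n\ge2$ channels and a real positive definite $W$, which fixes $\Gamma$ and $F$. Choose any $\Gamma_f$ with sum $\Gamma$, and any $a_f$, such that (18) and (20) hold. Assume also that $\Gamma_f\le F$ for all $f$. This only forbids one channel from taking all but a fraction of order $10^{-7}$ of the width. We construct amplitudes and a strong $S$ matrix that realize these data.

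Put $h_f=\Gamma_f\sqrt{1-a_f^2}$ and consider $|\sum_fh_fe^{i\theta_f}|$. For equal phases it is at least $F$, by (20). If instead each term is given the sign opposite to the preceding partial sum, it is at most $\max_f h_f\le F$. By continuity it equals $F$ for some phases. With these phases set

$$A_f=\sqrt{\Gamma_f(1+a_f)}\;e^{i\theta_f},\qquad \bar A_f=\sqrt{\Gamma_f(1-a_f)} .$$

By (18), both vectors have squared norm $\Gamma$. A common shift of the $\theta_f$ gives $\langle\bar A|A\rangle$ the phase required by $W$. Since $J\ne0$, eq. (1) can be solved for $d$ and $s$, whose Gram matrix is then $W$.

Because $W$ is real, $d$ and $s$ are real combinations of two orthonormal vectors $e_1,e_2$. Complete these to the columns of a unitary matrix $U$, and define $S=UU^T$. This matrix is unitary and symmetric, and it satisfies $Se_i^*=e_i$. Hence $d=Sd^*$ and $s=Ss^*$, which is the multichannel Watson theorem. This completes the construction.

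Up to terms of order $a_f^4$, condition (20) is the first inequality of (21). That inequality therefore cannot be improved from unitarity, CPT, the branching ratios and $W$ alone.

Nor is it far from saturation in a generic case. With a suitable overall phase we can write $A,\bar A=t\,e_1\pm i(p_1e_1+p_2e_2)$, with real $t$ and real $p_i=O(\beta_c)$. To lowest order the determinant bound equals $4p_2^2$, while

$$\Gamma_fa_f^2=4p_2^2\,|e_{2f}|^2\sin^2\delta_f ,$$

where $\delta_f$ is the relative phase of $e_{1f}$ and $e_{2f}$. In a statistical model of rescattering [18] with $U$ uniformly distributed, the $\delta_f$ are uniform and independent of the moduli. The sum is then on average one half of the bound.

Two precautions are needed in applications. For neutral kaons, $a_f$ refers to the $K^0$ or $\bar K^0$ at production, so CP violation in the kaon system must first be subtracted [1,19]. Channels containing a vector meson are disjoint classes only in the narrow-width approximation. When resonances overlap, the exact statement is the one for regions of the Dalitz plot.

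## 4. Results and discussion

The estimates (16) and (17) rely on U-spin, on a truncated expansion at a low scale and on local duality. Resonances near the $D$ mass may violate duality, and we cannot assign a rigorous error. We therefore give each limit twice: with the computed $B'$, and with $B'$ doubled (in square brackets).

Doubling requires a value of $\kappa-1$ more than twice the sum of the moduli of the three central corrections in Table 1. This allowance is a judgement and is not proved. For any other choice, the limits on the asymmetries scale as $\sqrt{B'}$.

For the sum over all channels and bins, and for $a_{\rm rms}^2=\sum_fB_fa_f^2/B$, we obtain

$$\begin{aligned}
D^+:&\quad \sum_fB_fa_f^2\le5.1\;[10]\cdot10^{-8}, & a_{\rm rms}&\le6.7\;[9.5]\cdot10^{-4},\\
D_s^+:&\quad \sum_fB_fa_f^2\le3.0\;[6.1]\cdot10^{-8}, & a_{\rm rms}&\le7.4\;[10.5]\cdot10^{-4}.
\end{aligned} \tag{25}$$

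Large asymmetries are thus confined to rare configurations. All the $D^+$ channels and Dalitz regions with $|a_f|\ge1\%$ have a combined branching ratio of at most $5\,[10]\cdot10^{-4}$. By (22), a class containing half of the Cabibbo suppressed rate has an asymmetry of at most $\sqrt\kappa\sin\beta_c$. This turns the semi-inclusive expectation of ref. [10] into an inequality.

The limits for individual channels are given in Tables 2 and 3. They are typically a few times $10^{-3}$. They cannot be reached simultaneously, since a channel at its limit leaves almost nothing for the others of the same parity.

The bound tests any model through its published table. With the CKM parameters of ref. [1] and their phase at mid-range, $\cos\delta=0.64$, one has $\beta_c=8.1\cdot10^{-4}$. Their pseudoscalar–vector predictions alone give $\sum B_fa_f^2=8.7\cdot10^{-8}$ for $D^+$ and $5.5\cdot10^{-8}$ for $D_s^+$. These require

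$$B'_-(D^+)\ge0.13,\qquad B'_-(D_s^+)\ge0.08, \tag{26}$$

more than twice the values (17), even if every other negative-parity state has zero asymmetry.

The bound also constrains current work. After including quark loops and the chromomagnetic penguin, ref. [4] predicts $a(D^+\to\phi\pi^+)=(-4.15\pm0.31)\cdot10^{-3}$. With the measured branching ratio this requires $B'_-\ge0.24$, four times our estimate. The data also disfavour so large an asymmetry [20]. Predictions of about $10^{-3}$ or less, such as most of those of ref. [2], lie within the limits of the tables.

The measurements of $D^+\to\phi\pi^+$ and $D^+\to K_SK^+$ [20] are already more precise than our limits. In less well measured channels the tables indicate how large a signal the standard model can accommodate. For instance, LHCb finds $a(D^+\to\eta'\pi^+)=(4.9\pm2.0)\cdot10^{-3}$ [21]. This is compatible with our limit, but its central value, if confirmed, would exceed even the doubled one.

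Eq. (21) applies equally to direct asymmetries in $D^0$ decays. The central values $a(\pi^+\pi^-)=23.2\cdot10^{-4}$ and $a(K^+K^-)=7.7\cdot10^{-4}$ [5] require $B'_+\ge0.024$. The U-spin argument of Section 2, applied to the singlet $D^0$, gives $B/2\simeq0.042$. For $\kappa\simeq1$ there is no conflict, but these two channels would use more than half of what is available to all positive-parity states.

We finally turn to the size of the sample needed. Take $N$ mesons, half of each charge, and let $n_f$ and $\bar n_f$ be the Poisson-distributed counts in conjugate classes. For any weights $c_f$, the statistic $\sum_fc_f(n_f-\bar n_f)$ has mean $N\sum_fc_fB_fa_f$ and variance $N\sum_fc_f^2B_f$. Its expected significance $n_\sigma$ is largest for $c_f\propto a_f$ [22]. Eq. (3) then gives

$$n_\sigma^2\le N\,B'\sin^2\beta_c . \tag{27}$$

An expected $3\sigma$ effect needs at least $1.8\,[0.9]\cdot10^8$ $D^\pm$ mesons, or $3.0\,[1.5]\cdot10^8$ $D_s^\pm$ mesons, with perfect efficiency. These numbers double if only final states of one parity are used. No choice of channels, binning or weights can lower them.

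The only hadronic input to (3) and (27) is $B'$. It is given by the spectral density of a forward matrix element, the kind of quantity for which lattice methods have been proposed that do not resolve individual final states [23]. Such a calculation would remove the duality assumption from all the limits given here.

## Tables

| $\mu$ (GeV) | 1.0 | 1.5 | 2.0 |
|---|---|---|---|
| $C_1$ | −0.494 | −0.369 | −0.306 |
| $C_2$ | 1.262 | 1.181 | 1.144 |
| $C_3$ | 0.025 | 0.014 | 0.009 |
| $C_4$ | −0.061 | −0.037 | −0.025 |
| $C_5$ | 0.010 | 0.008 | 0.006 |
| $C_6$ | −0.072 | −0.039 | −0.026 |
| $\alpha_s$ | 0.47 | 0.35 | 0.30 |
| $\bar m_c$; $\bar m_s$ (GeV) | 1.45; 0.123 | 1.19; 0.101 | 1.09; 0.093 |
| quark decay | −0.261 | −0.180 | −0.143 |
| Pauli interference, $D^+$; $D_s^+$ | 0.174; 0.255 | 0.076; 0.111 | 0.041; 0.060 |
| annihilation, $D^+$; $D_s^+$ | 0.399; 0.852 | 0.166; 0.377 | 0.086; 0.213 |
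| $\kappa$, $D^+$; $D_s^+$ | 1.31; 1.85 | 1.06; 1.31 | 0.98; 1.13 |

**TABLE 1.** Inputs, contributions of eqs. (12), (13) and (15) to $\kappa-1=4W_{ds}/(2.28\ {\rm ps}^{-1})$, and totals. The NLO coefficients are from ref. [7], where the labels 1 and 2 are interchanged. We use $m_c=1.5$ GeV, $\bar m_d=0$, $f_D=212$ MeV and $f_{D_s}=250$ MeV. These give $\Gamma_0=0.791\ {\rm ps}^{-1}$, $\xi(D^+)=3.93$ and $\xi(D_s^+)=5.76$.

| $D^+$ channel | $10^3B_f$ | limit on $10^3\lvert a_f\rvert$ | $10^3a_f$, ref. [1] | $10^3a_f$, ref. [4] |
|---|---|---|---|---|
| $\pi^+\eta$ | 3.8 | 2.5 [3.6] | −1.5 | |
| $\pi^+\eta'$ | 5.0 | 2.2 [3.1] | 0.04 | |
| $K^+\bar K^0$ | 6.1 | 2.0 [2.8] | 1.0 | |
| $\rho^0\pi^+$ | 0.84 | 5.5 [7.7] | −2.3 | −1.35 |
| $\omega\pi^+$ | 0.28 | 9.5 [13] | 0 | −10.3 |
| $\phi\pi^+$ | 5.7 | 2.1 [2.9] | 0 | −4.15 |
| $K^{*+}\bar K^0$ | 17 | 1.1 [1.6] | −0.9 | 0.24 |
| $\bar K^{*0}K^+$ | 3.7 | 2.6 [3.6] | 2.8 | 0.21 |
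| $K^+K^-\pi^+$ (r.m.s.) | 9.7 | 1.6 [2.3] | | |
| $\pi^+\pi^+\pi^-$ (r.m.s.) | 3.3 | 2.8 [3.9] | | |

**TABLE 2.** Limits from eqs. (22) and (23) for $B'_\pm=0.060$ [0.12]. Branching ratios are rounded central values from ref. [11]. The predictions are the central values of ref. [1] for $\cos\delta>0$, with its own CKM parameters, and of the last column of Table I in ref. [4].

| $D_s^+$ channel | $10^3B_f$ | limit on $10^3\lvert a_f\rvert$ | $10^3a_f$, ref. [1] | $10^3a_f$, ref. [4] |
|---|---|---|---|---|
| $K^+\pi^0$ | 0.74 | 4.5 [6.4] | −0.5 | |
| $K^+\eta$ | 1.7 | 2.9 [4.2] | 2.3 | |
| $K^+\eta'$ | 2.6 | 2.4 [3.3] | 1.0 | |
| $K^0\pi^+$ | 2.2 | 2.6 [3.6] | −1.5 | |
| $\rho^0K^+$ | 2.2 | 2.6 [3.6] | 1.0 | −0.08 |
| $\omega K^+$ | 0.99 | 3.9 [5.5] | −5.5 | 5.06 |
| $K^{*0}\pi^+$ | 2.5 | 2.4 [3.4] | −2.6 | −0.17 |
| $K^+\pi^+\pi^-$ (r.m.s.) | 6.2 | 1.6 [2.2] | | |

**TABLE 3.** As in Table 2, for $B'_\pm=0.036$ [0.072].
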